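\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\FF}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\vn}{\varnothing}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Sum-free sets in ternary spaces below density one sixth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiher determined the maximal sum-free subsets of $\FF_3^n$ of density
above~$\frac16$. All of them avoid a linear hyperplane. We prove that every
sum-free set of density at least $\frac{13}{81}$ avoids a linear hyperplane,
unless it is a pull-back of one particular $13$-element subset of $\FF_3^4$,
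and we characterise the maximal sum-free sets in this range. Moreover, every
sum-free set of density at least $\frac19$ avoids a subspace of codimension
at most $1000$. Both densities are best possible.
\end{abstract}

\maketitle

\section{Introduction}

A set $A$ in an abelian group is \emph{sum-free} when $(A+A)\cap A=\vn$, and
it is \emph{maximal} when no larger sum-free set contains it. Very dense
sum-free sets tend to have a rigid structure, and one would like to know
down to which density some structure persists.

For $\FF_2^n$ this is well understood. Davydov and Tombak~\cite{DT} analysed
the sum-free sets of density above $\frac14$. Such sets avoid a subspace of
codimension two (see Tidor~\cite{T}), whereas Geelen and Nelson~\cite{GN}
constructed sum-free sets of density $\frac14-\eps$ that meet all subspaces
of any prescribed codimension. For primes $p\ge5$ we refer
to~\cite{L23,RZ1,RZ2}.

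In $\FF_3^n$ the largest density is $\frac13$. Lev~\cite{L05} showed that
sum-free sets of density above $\frac5{27}$ lie in an affine hyperplane.
Reiher~\cite{R} settled Lev's periodicity conjecture by giving a recursive
description of all maximal sum-free sets of density above $\frac16$. His
description shows, in particular, that these sets avoid a linear hyperplane.
We are not aware of any structure theorem for smaller densities. Here we
find the exact density at which that conclusion fails, and the exact density
at which even subspaces of bounded codimension can no longer be avoided.

Throughout, $V$ is a finite vector space over $\FF_3$. Lines and hyperplanes
are affine unless we call them linear, and $[H]=H-H$. The \emph{density} of
$A$ in an affine subspace $U$ is $|A\cap U|/|U|$. A \emph{witness} for a set
$S\subseteq V$ is a linear form that vanishes nowhere on $S$. So $A$ has a
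witness if and only if $A\subseteq H\cup(-H)$ for a hyperplane $H\not\ni0$.

\begin{dfn}
A pair $(B,Y)$ of disjoint subsets of an affine space $H$ over $\FF_3$ is
\emph{compatible} if every line contained in $B\cup Y$ is contained in $B$
or in $Y$. It is \emph{saturated} if, in addition, no point of $H$ can be
added to $B$ or to $Y$ without destroying compatibility.
\end{dfn}

Three distinct points are collinear exactly when their sum is zero. Hence,
for a hyperplane $H\not\ni0$ and $B,Y\subseteq H$, the set $B\cup(-Y)$ is
sum-free if and only if $(B,Y)$ is compatible.

\begin{dfn}
Let $\Xi\subseteq\FF_3^4$ be the $13$-element set
\[
\Xi=\{(0,0,1,1)\}\cup\{(a,0,1,b)\colon a\ne0\}\cup\{(0,a,b,1)\colon a\ne0\}.
\]
A subset of $V$ is \emph{exceptional} if it is the image of
$\Xi\times\FF_3^{n-4}$ under a linear isomorphism $\FF_3^n\to V$, where
$n\ge4$.
\end{dfn}

Exceptional sets are sum-free, have density $\frac{13}{81}$, and have no
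witness (Lemma~\ref{lem:Xi}). So the constant in our main result is optimal
in every dimension $n\ge4$.

\begin{thm}\label{thm:main}
Let $A\subseteq V$ satisfy $|A|\ge\frac{13}{81}|V|$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $A$ is sum-free, then it has a witness or it is exceptional.
\item The set $A$ is maximal sum-free if and only if it is exceptional or
$A=B\cup(-Y)$, where $(B,Y)$ is a saturated pair in a hyperplane
$H\not\ni0$ and $B$, $Y$ are not both hyperplanes of $H$.
\end{enumerate}
\end{thm}

Above density $\frac16$, Reiher's theorem also lists the saturated pairs
that occur; we neither use nor reprove this list. Below $\frac16$ a
comparable list cannot be expected. Indeed, for every $\eps>0$, every
saturated pair with $Y\ne\vn$, however sparse, appears inside a maximal
sum-free set of density above $\frac16-\eps$
(Proposition~\ref{prop:ext}).

Our second result covers the whole range of densities in which a subspace of
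bounded codimension is always avoided.

\begin{thm}\label{thm:ninth}
Every sum-free set $A\subseteq V$ with $|A|\ge\frac19|V|$ is disjoint from a
linear subspace of codimension at most $1000$. On the other hand, for every
$\eps>0$ and every $k$ there are a space $V$ and a sum-free set of density at
least $\frac19-\eps$ in $V$ that meets all linear subspaces of codimension at
most $k$.
\end{thm}

If $A$ avoids a subspace of codimension $k$, then its cosets properly colour
the Cayley graph of $A$ with $3^k$ colours. Thus our theorems are related to
the chromatic thresholds studied in $\FF_p$ by Liu, Wu, Yang, and
Zhang~\cite{LWYZ}. The closest precedent for Theorem~\ref{thm:ninth}
is~\cite{GN}. There the binary upper bound is proved by regularity, for
density $\frac14+\eps$ and with a codimension depending on $\eps$. Our
argument works at the critical density itself, while our examples adapt the
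construction in~\cite{GN}.

The proof of Theorem~\ref{thm:main} distinguishes whether four elements of
$A$ add up to zero. The idea of looking at such quadruples is due to
Reiher~\cite{R}, who shows that they do not exist above density $\frac16$. In
our range they do exist. Sets without them are treated by character sums in
\S\ref{sec:char}, where Theorem~\ref{thm:ninth} is proved as well. The other
sets are studied in \S\ref{sec:quad} and \S\ref{sec:main}. No computer search
is involved.

\section{Simple properties and examples}

We rely on two known results. The first is the main theorem of~\cite{L05};
for $\dim V\le2$ it is checked at once. The second is from~\cite{K}.

\begin{thm}[Lev]\label{thm:lev}
A sum-free set $A\subseteq V$ with $|A|>\frac5{27}|V|$ is contained in a
hyperplane that does not pass through the origin.
\end{thm}

\begin{thm}[Kneser]\label{thm:kn}
If $P,Q\subseteq V$ are nonempty and $K=\{x\colon P+Q+x=P+Q\}$, then
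$|P+Q|\ge|P+K|+|Q+K|-|K|$.
\end{thm}

Given a linear surjection $V\to\FF_3^k$, we call its fibres \emph{cells} and
label them by the elements of $\FF_3^k$. The \emph{weight} of a set in a cell
is its density there, and weights in several cells are added. If subsets of
the cells $c$ and $c'$ have weights with sum greater than $1$, then by the
pigeonhole principle their sumset is the whole cell $c+c'$, and their
difference set is the whole cell $c-c'$. Part~(a) of the next lemma is Lev's
observation~\cite[Lemma~5]{L05}.

\begin{lem}\label{lem:basic}
Let $A\subseteq V$ be sum-free.
\begin{enumerate}[label=\upshape(\alph*)]
\item If some hyperplane contains more than $\frac19|V|$ points of $A$, then
$A$ has a witness.
\item If $A$ meets two opposite cells $c\ne-c$, then its total weight in
them is at most $\frac23$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $H$ be the hyperplane and $B=A\cap H$. For $x\in[H]$ the subsets $B$,
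$B+x$, $B-x$ of $H$ cannot be pairwise disjoint. So $x\in B-B$ and
$x\notin A$.

(b) Otherwise $A$ has density above $\frac29$ in the subspace $J$ formed by
the cells $0$ and $\pm c$. By Theorem~\ref{thm:lev} a hyperplane of $J$
covers $A\cap J$. It meets two cells and therefore contains exactly one third
of each cell, a contradiction.
\end{proof}

\begin{lem}\label{lem:Xi}
Exceptional sets are sum-free and have no witness.
\end{lem}

\begin{proof}
It suffices to consider $\Xi$. This set is covered by the subspaces
$J_1=\{x_2=0\}$ and $J_2=\{x_1=0\}$. We have $x_3=1$ on $\Xi\cap J_1$ and
$x_4=1$ on $\Xi\cap J_2$. If $x+y=z$ with $x,y,z\in\Xi$, then two of these
vectors, and hence all three, lie in the same $J_i$. This gives $1+1=1$.

Each of the planes $\{(a,0,1,b)\}$ and $\{(0,a,b,1)\}$ contains seven points
of $\Xi$, so $\Xi$ meets every line in them. A witness would thus be constant
on both planes. Then it would vanish on all four unit vectors, which is
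absurd.
\end{proof}

The following extension uses the halves introduced in~\cite{R}.

\begin{prop}\label{prop:ext}
Let $U$ be an affine subspace of codimension $k$ in an affine space $H$, and
let $(B,Y)$ be saturated in $U$ with $Y\ne\vn$. Then there is a set
$W\subseteq H\setminus U$ of size $\frac12(1-3^{-k})|H|$ such that
$(B\cup W,Y)$ is saturated in $H$.
\end{prop}

\begin{proof}
Let $W$ consist of one member of each pair $\{U+z,U-z\}$ of translates
different from $U$. A line that meets $U$ without being contained in it has
exactly one point in each of $U$, $W$, and $H\setminus(U\cup W)$. Hence
$(B\cup W,Y)$ is compatible. The line joining a point
$z\in H\setminus(U\cup W)$ to a point of $Y$ meets $W$, so $z$ cannot be
added to either set.
\end{proof}

For $k\ge3$, Theorem~\ref{thm:main}(b) turns this pair into a maximal
sum-free set of density above $\frac16(1-3^{-k})$.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:ninth}]
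Let $m>3k$. Write $N_i(b)$ for the number of coordinates of $b\in\FF_3^m$
that equal $i$, and put
\[
X=\{x\colon N_1(x)\ge m-k\},\qquad
B=\{b\colon N_0(b)>\max(N_1(b),N_2(b))+2k\}.
\]
We take $A=(\{0\}\times X)\cup(\{1\}\times B)\subseteq\FF_3^{m+1}$. For
$x,x'\in X$ we have $N_2(x+x')\ge m-2k>k$, so $x+x'\notin X$. For $x\in X$
and $b\in B$ we have
\[
N_1(b+x)\ge N_0(b)-k>N_2(b)+k\ge N_0(b+x),
\]
so $b+x\notin B$. Thus $A$ is sum-free.

By symmetry and the central limit theorem the density of $B$ tends to
$\frac13$ as $m\to\infty$, and so the density of $A$ tends to $\frac19$.
Finally, let $K\le\FF_3^m$ have codimension at most $k$. Then $\FF_3^m/K$ is
spanned by the images of at most $k$ unit vectors. So the all-ones vector can
be moved into $K$ by changing at most $k$ coordinates, that is,
$K\cap X\ne\vn$.
\end{proof}

\section{Character sums}\label{sec:char}

Let $\omega=e^{2\pi i/3}$. For a nonempty set $S\subseteq V$ and a linear
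form $\xi$ put
\[
z_S(\xi)=\frac1{|S|}\sum_{s\in S}\omega^{\xi(s)}=p_0+p_1\omega+p_2\omega^2,
\]
where $p_i=p_i(\xi)$ is the proportion of $S$ on which $\xi=i$. Then
\begin{equation}\label{eq:p}
\re z_S=\frac{3p_0-1}2,\qquad \im z_S=\frac{\sqrt3}2(p_1-p_2),\qquad
|z_S|^2=\frac{3(p_0^2+p_1^2+p_2^2)-1}2.
\end{equation}
For a sum-free set $A$ and $z=z_A$, orthogonality gives the standard
identities (used in a similar context in~\cite{L23})
\begin{equation}\label{eq:id}
\sum_{\xi\ne0}|z(\xi)|^2=\frac{|V|}{|A|}-1,\qquad
\sum_{\xi\ne0}|z(\xi)|^2\re z(\xi)=-1.
\end{equation}

\begin{prop}\label{prop:free}
Let $A\subseteq V$ be sum-free with $|A|\ge\frac{13}{81}|V|$. If
$0\notin A+A+A+A$, then $A$ has a witness.
\end{prop}

\begin{proof}
Suppose that $A$ has no witness.

\smallskip\noindent
\emph{Step 1: $A$ has density above $\frac5{27}$ in some linear hyperplane.}
Assume not, let $\xi\ne0$, and write $z=z_A(\xi)=x+iy$. Our assumption gives
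$p_0\le\frac5{13}$, and Lemma~\ref{lem:basic}(a) gives
$p_1,p_2\le\frac9{13}$. By~\eqref{eq:p} this means
\[
-\tfrac12\le x\le\tfrac1{13},\qquad \sqrt3\,|y|\le\tfrac{14}{13}+x.
\]
We claim that in this region
\begin{equation}\label{eq:poly}
\re z^4+(0.065-0.66x)|z|^2>0\qquad\text{whenever } z\ne0.
\end{equation}
For $-\frac5{14}\le x\le\frac1{13}$ we use $\re z^4\ge-2.35x^2|z|^2$, which
holds because $3.35x^4-3.65x^2y^2+y^4\ge0$. It then suffices that
$2.35x^2+0.66x<0.065$. The left side is convex, and its values at the
endpoints are $0.0640\ldots$ and $0.0646\ldots$. For
$-\frac12\le x\le-\frac5{14}$ we use $\re z^4\ge-|z|^4$. It then suffices
that $x^2+\frac13(\frac{14}{13}+x)^2+0.66x<0.065$. Again the left side is
convex, with endpoint values $0.0309\ldots$ and $0.0645\ldots$. This
proves~\eqref{eq:poly}.

As $0\notin A+A+A+A$, we have $\sum_{\xi\ne0}z_A(\xi)^4=-1$.
Summing~\eqref{eq:poly} over $\xi\ne0$ and using~\eqref{eq:id}, we reach the
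contradiction
\[
0<-1+0.065\cdot\tfrac{68}{13}+0.66=0.
\]

\smallskip\noindent
\emph{Step 2: the cells around this hyperplane.}
By Theorem~\ref{thm:lev} there is a surjection $V\to\FF_3^2$ with the
following property. If $A_{ij}$ denotes the part of $A$ in the cell $(i,j)$,
then $A_{00}=A_{02}=\vn$ and $Q=A_{01}$ has weight $q>\frac59$. The total
weight of $A$ is at least $\frac{13}9$.

As in the final step of~\cite{R}, the set $Q+Q$ is the whole cell $(0,2)$,
and so for each $i$ one of $A_{1i}$, $A_{2,1-i}$ is empty. On the other hand,
$A_{1i}\cup A_{2,-i}\ne\vn$, because $A$ has no witness. Hence $A_{1i}=\vn$
implies $A_{1,i+1}=\vn$. After negating the first coordinate if necessary,
all three sets $P_i=A_{1i}$ are nonempty and all $A_{2j}$ are empty. Let
$w_i$ be the weight of $P_i$.

The set $P_i+Q$ is disjoint from $P_{i+1}$. So its stabiliser $K_i$ is a
proper subspace of the cell $(0,0)$, of index $m_i$ say, and
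Theorem~\ref{thm:kn} gives $q+w_i+w_{i+1}\le1+1/m_i$. If all $m_i\ge9$, then
summation yields the contradiction
\[
q+w_0+w_1+w_2\le\tfrac53-\tfrac q2<\tfrac{13}9.
\]

So $m_i=3$ for some $i$. Now $Q$ meets at least two cosets of $K_i$, and
$P_i+Q$ misses one. Hence $Q$ meets exactly two, and $P_i$, $P_{i+1}$ meet
one each. There is thus a linear form $s$ which vanishes on
$P_i\cup P_{i+1}$ and nowhere on $Q$. If $s$ vanished on $P_{i+2}$ too, then
the sum of $s$ and the first coordinate would be a witness. So we can pick
$v\in P_{i+2}$ with $s(v)\ne0$.

Each of the two cosets meeting $Q$ carries more than $\frac29$ of its weight.
As $v+Q$ misses $P_i$ and $v-Q$ misses $P_{i+1}$, we get
$w_i,w_{i+1}<\frac19$. Also $q+w_{i+2}\le1$, because $P_{i+1}+Q$ misses
$P_{i+2}$. The total weight is therefore below $\frac{11}9$, a contradiction.
\end{proof}

For Theorem~\ref{thm:ninth} we need one more identity. If $x\notin S-S$, then
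$\sum_\xi|z_S(\xi)|^2\omega^{\pm\xi(x)}=0$, and so
\begin{equation}\label{eq:third}
\sum_{\xi\colon\xi(x)=0}|z_S(\xi)|^2=\frac{|V|}{3|S|}.
\end{equation}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:ninth}]
Suppose that $A$ meets every linear subspace of codimension at most $1000$.
In particular, $\dim V>1000$.

\smallskip\noindent
\emph{Step 1: some hyperplane not through the origin contains $\frac34$ of
$A$.}
Let $z=z_A$, and let $\Gamma$ consist of $1000$ pairs $\pm\xi$ of nonzero
forms for which $|z(\xi)|$ is largest. Put
\[
\theta=\min_\Gamma|z|,\qquad \Sigma=\sum_\Gamma|z|^2,\qquad
\tau=\sum_\Gamma|z|^2p_0.
\]
All forms in $\Gamma$ vanish at a common point of $A$, so~\eqref{eq:third}
gives $\Sigma\le2$. In particular, $\theta<\frac1{30}$. From~\eqref{eq:p}
and~\eqref{eq:id} we get
$1\le\frac12\Sigma-\frac32\tau+\theta(8-\Sigma)$, whence
\[
\tau\le4\theta\qquad\text{and}\qquad\Sigma\ge2-16\theta.
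\]
At most $18$ forms in $\Gamma$ have $|z|>\frac13$. The function $r^2(1-2r)$
increases on $[0,\frac13]$, so each of the other forms satisfies
\[
|z|^2p_0\ge\tfrac13|z|^2(1-2|z|)\ge\tfrac{14}{45}\theta^2.
\]
Thus $1982\cdot\frac{14}{45}\theta^2\le4\theta$. This shows
$\theta<\frac1{150}$ and $\tau<\frac2{75}$.

Let $\Gamma_0=\{\xi\in\Gamma\colon p_0(\xi)<\frac1{20}\}$. Then
$\sum_{\Gamma_0}|z|^2\ge\Sigma-20\tau>1.36$. Suppose that $\Gamma_0$ contains
independent forms $\xi_1$, $\xi_2$. Wherever both are nonzero, one of
$\xi_1\pm\xi_2$ vanishes. So one of these two forms has $p_0>\frac9{20}$ and
$|z|>\frac7{40}$. It belongs to $\Gamma$, and together with its negative it
contributes more than $2(\frac7{40})^2\frac9{20}>\frac2{75}$ to $\tau$, which
is impossible.

Hence $\Gamma_0=\{\pm\xi\}$ and $|z(\xi)|^2>0.68$. By~\eqref{eq:p} we have
$\max p_i\ge\sum p_i^2>\frac34$, and we may assume $p_1(\xi)>\frac34$.

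\smallskip\noindent
\emph{Step 2: the remaining points.}
Let $J=\ker\xi$, fix $h$ with $\xi(h)=1$, and define subsets of $J$ by
\[
X=A\cap J,\qquad B=(A-h)\cap J,\qquad Y=(-A-h)\cap J.
\]
From now on densities and character sums refer to $J$. The density $\beta$ of
$B$ is at least $\frac14$. As $X$ is nonempty and disjoint from $B-B$,
identity~\eqref{eq:third} gives $\delta:=\frac13-\beta\ge0$. The three
densities add up to at least $\frac13$. So the larger of $X$ and $Y$, say
$S$, is nonempty and has density $\sigma\ge\delta/2$. Since $0\notin B-B+X$
and $0\notin B+B+Y$, orthogonality yields
\[
1\le\sum_{\eta\ne0}|z_B(\eta)|^2|z_S(\eta)|.
\]

Let $\Delta$ consist of $100$ nonzero forms on $J$ for which $|z_B|$ is
largest. They vanish at a common point of $X$, so~\eqref{eq:third} gives
$\sum_\Delta|z_B|^2\le\delta/\beta\le\frac13$. Every other nonzero form
therefore has $|z_B|^2\le\delta/(100\beta)$. By the Cauchy--Schwarz
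inequality and Parseval's identity,
\[
1\le\frac13+\sqrt{\frac{\delta}{100\beta}}\cdot\frac1{\sqrt{\beta\sigma}}
\le\frac13+\frac{4\sqrt2}{10}<1,
\]
a contradiction.
\end{proof}

\section{Quadruple sums}\label{sec:quad}

In this section $A\subseteq V$ is sum-free, $|A|\ge\frac{13}{81}|V|$, and
$x_1+x_2+x_3+x_4=0$ for some $x_i\in A$. We call $\{x_1,x_2,x_3,x_4\}$ a
\emph{frame}. The $x_i$ are distinct, since $x_1=x_2$ would give
$x_3+x_4=x_1$. The only vectors of $\langle x_1,x_2\rangle$ that can lie in
$A$ are $x_1$, $x_2$, and $-x_1-x_2$, so $x_1,x_2,x_3$ are independent. We may
therefore choose coordinates $t_1,t_2,t_3$ on their span $L$ in which the
frame is
\[
\Phi=\{t\in\{\pm1\}^3\colon t_1t_2t_3=1\}.
\]
This set is invariant under permuting the coordinates and under changing the
signs of two of them. As $L\setminus\Phi\subseteq(\Phi+\Phi)\cup(\Phi-\Phi)$,
we have $A\cap L=\Phi$. In particular, $r=\dim(V/L)\ge1$.

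For $u\in V\setminus L$ put
\[
E_u=(A-u)\cap L,\qquad F_u=(-A-u)\cap L,\qquad G_u=E_u\cup F_u,\qquad
\mu(u)=|G_u|.
\]
Replacing $u$ by a vector congruent to it modulo $L$ translates $E_u$ and
$F_u$ simultaneously, and $E_{-u}=-F_u$. Since $A$ is sum-free, the pair
$(E,F)=(E_u,F_u)$ has the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item Any two vectors of $E$ agree in some coordinate, and the same holds for
$F$.
\item $E\cap F=\vn$ and $(E-F)\cap\Phi=\vn$.
\item $0\notin E+E+F$ and $0\notin E+F+F$.
\end{enumerate}

The bound $\mu(u)\le9$ follows from~\cite[\S4]{R}, but we need the cases of
equality. For $\eps=\pm1$ let $d_\eps=(0,1,-\eps)$, and let
$C=\langle d_1\rangle\cup\langle d_{-1}\rangle$, a cross with five points.

\begin{lem}\label{lem:types}
Suppose that $E,F\subseteq L$ satisfy {\upshape(i)--(iii)}, that $|E|\ge|F|$,
and that $|E|+|F|\ge9$. Up to a common translation and a permutation of the
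coordinates, $(E,F)$ is of one of the following types.
\begin{itemize}[leftmargin=4em]
\item[\upshape I.] $E=\{t_1=0\}$ and $F=\vn$.
\item[$\mathrm{II}_\eps$.] $E=\{t_1=0,\ t_2+\eps t_3\ne0\}$ and
$F=\{t_1=\eps,\ t_2+\eps t_3=0\}$, where $\eps=\pm1$.
\item[\upshape III.] $E=C$ and $F=\Phi$.
\end{itemize}
In particular, $|E|+|F|=9$.
\end{lem}

\begin{proof}
Note that $|E|\ge5$.

\smallskip\noindent
\emph{Case 1: some coordinate is constant on $E$.}
Say $E\subseteq\Pi=\{t_1=0\}$. Then $E+E=\Pi$, so $F\cap\Pi=\vn$ by~(iii).
Let $F_\eps\subseteq\Pi$ arise from $F\cap\{t_1=\eps\}$ by setting the first
coordinate to zero. The set $M=\Pi\setminus E$ satisfies $|M|\le4$ and
$|M|\le|F|$. Call a line of direction $d_\eps$ in $\Pi$ an
\emph{$\eps$-line}. By~(ii) we have $F_\eps\pm d_\eps\subseteq M$. So an
$\eps$-line containing $0$, $1$, $2$, or $3$ points of $M$ contains at most
$0$, $0$, $1$, or $3$ points of $F_\eps$, respectively.

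If $F_{-\eps}=\vn$, it follows that $M=F_\eps$ is empty or an $\eps$-line.
These are the types I and $\mathrm{II}_\eps$.

Now let $F_1$ and $F_{-1}$ both be nonempty, which forces $|M|\ge3$. If $M$
contains an $\eps$-line, then $|M|=4$ and $|F_{-\eps}|=1$, and $F_\eps$ has
to be this whole line. But a point agrees in $t_2$ or $t_3$ with at most two
points of an $\eps$-line, contrary to~(i). So $|F_\eps|\le\lfloor|M|/2\rfloor$
for both signs. Hence $|M|=4$, and for each $\eps$ the set $M$ is split into
two pairs by two $\eps$-lines. The two remaining lines form $E$, so that
$E=C$ after a translation. Then $F_\eps=\{\pm d_{-\eps}\}$, that is,
$F=\Phi$.

\smallskip\noindent
\emph{Case 2: no coordinate is constant on $E$.}
We shall derive $|E|+|F|\le8$. First, two vectors of $E$ differ in only one
coordinate. Otherwise fix $e\in E$. By~(i) and $|E|\ge5$, two further vectors
of $E$ agree with $e$ in the same coordinate, and these three vectors differ
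pairwise in both other coordinates. A vector of $E$ outside their coordinate
plane then violates~(i).

So we may assume that $E$ contains two vectors with $t_1=t_2=0$. Then every
vector of $E$ has $t_1=0$ or $t_2=0$. Both $t_1\ne0$ and $t_2\ne0$ occur, and
(i) shows that all vectors with $(t_1,t_2)\ne(0,0)$ have the same third
coordinate. After a translation, $E\subseteq\{0,\pm e_1,\pm e_2,\pm e_3\}$
and $E$ has a nonzero point on each axis.

Call a vector with exactly one zero coordinate, the $i$th, an
\emph{$i$-vector}. If $\sigma e_i\in E$, then by~(ii) the set $F$ misses
$\sigma e_i-\Phi$. This set consists of the two vectors of $\Phi$ with
$t_i=-\sigma$ and the two $i$-vectors whose nonzero coordinates have product
$\sigma$. As $|E|\ge5$, we may assume $\pm e_1\in E$. So $F$ misses $\Phi$
and all $1$-vectors, and by~(iii) it misses $0$. If $0\in E$, then $F$ also
misses $-\Phi$ and $\pm E$.

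If no other axis contains two nonzero points of $E$, then
$E=\{0,\pm e_1,\sigma e_2,\tau e_3\}$. Among the four $3$-vectors, (iii)
excludes the two with $t_2=-\sigma$, and (ii) excludes one more. The same
holds for the $2$-vectors. Thus $|F|\le2$ and $|E|+|F|\le7$.

Otherwise we may assume $\pm e_2\in E$ as well. Now (ii) excludes all
$2$-vectors and (iii) all $3$-vectors, so $F\subseteq-\Phi\cup\{\pm e_3\}$.
If $0\in E$, then $F=\vn$ and $|E|\le7$. Suppose $0\notin E$. The six pairs
in $-\Phi$ are completed to lines by the six vectors $\pm e_i$, one each.
By~(iii), $F$ contains such a pair only if the corresponding vector is not in
$E$. So $|F|\le1$ if $|E|=6$, and $|F|\le3$ if $|E|=5$.
\end{proof}

We call the one-dimensional subspaces of $V/L$ \emph{nodes}, and the four
nodes in a two-dimensional subspace a \emph{pencil}. There are
$\frac12(3^r-1)$ nodes, and each lies in
\[
\ell=\tfrac12(3^{r-1}-1)
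\]
pencils. The node represented by $u$ has \emph{deficit} $9-\mu(u)\ge0$, and
it is \emph{full} if its deficit is zero. The deficit of a pencil is the sum
of the deficits of its nodes. Since
$|A|=4+\sum_{\text{nodes}}\mu\ge13\cdot3^{r-1}$,
\begin{equation}\label{eq:def}
\text{the deficits of all nodes add up to at most } \ell.
\end{equation}

A representative $u$ of a full node is \emph{positive} if $|E_u|\ge5$. In
that case exactly one coordinate $t_j$ is constant on $E_u$, and we call $j$
the \emph{axis} of the node. A full node of axis $1$ has a \emph{normal}
representative, for which $(E_u,F_u)$ is literally one of the pairs in
Lemma~\ref{lem:types}. The plane $\{t_1=a\}$ is called \emph{layer} $a$.
Among the full nodes of axis $1$, those of type III are exactly the ones for
which $G_u$ meets all three layers.

If $u$ and $v$ represent distinct nodes, then sum-freeness gives
\begin{equation}\label{eq:rel}
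\begin{gathered}
(E_u-E_v)\cap G_{u-v}=(E_u+F_v)\cap G_{u+v}=\vn,\\
(E_u+E_v)\cap E_{u+v}=(F_u+F_v)\cap F_{u+v}=\vn.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:two}
Let $u$ and $v$ be positive representatives of distinct full nodes.
\begin{enumerate}[label=\upshape(\alph*)]
\item If their axes differ, then $\mu(u-v)\le6$.
\item If both have axis $1$, then $E_u-E_v$ is a layer, and $G_{u-v}$ misses
it.
\item If both have axis $1$ and their types are $\mathrm{II}_1$ and
$\mathrm{II}_{-1}$, then $\mu(u+v)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Say the axes are $1$ and $2$. In each type, $E_u$ meets three lines of
direction $e_3$ in at least $1$, $2$, and $2$ points, and so does $E_v$. The
nine differences of such lines are distinct. In $\FF_3$ the difference of
sets of sizes $a,b\in\{1,2\}$ has at least $a+b-1$ elements. Therefore
$|E_u-E_v|\ge1+4\cdot2+4\cdot3=21$, and~\eqref{eq:rel} applies.

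(b) This follows from $5+5>9$ and~\eqref{eq:rel}.

(c) Take $u$ and $v$ normal. Each of $E_u$, $F_u$ contains a line of
direction $d_1$, and each of $E_v$, $F_v$ a line of direction $d_{-1}$. So
$E_u+F_v$ and $F_u+E_v$ are the layers $-1$ and $1$, while $E_u+E_v$ and
$F_u+F_v$ are both layer $0$. Now use~\eqref{eq:rel}.
\end{proof}

Put $\Xi_0=(\Phi\times\{0\})\cup(C\times\{1\})\cup(-\Phi\times\{-1\})
\subseteq\FF_3^4$. For the time being we call a set \emph{special} if it is
the image of $\Xi_0\times\FF_3^{n-4}$ under a linear isomorphism. It will
turn out that special and exceptional sets are the same.

\begin{prop}\label{prop:III}
If some node has type {\upshape III}, then $A$ is special.
\end{prop}

\begin{proof}
We may assume that this node has axis $1$. Let $v$ be its normal
representative. We use two facts that are checked directly. First,
\begin{equation}\label{eq:CPhi}
C-\Phi=-(C+\Phi)=\{t_1\ne0\}\setminus\Phi.
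\end{equation}
Second, let $u$ be positive of axis $1$ and type I or II, with $E_u$ in layer
$a$. Then
\begin{equation}\label{eq:EPhi}
\text{each of $E_u\pm\Phi$ misses only layer $a$ and at most three further
points.}
\end{equation}
Indeed, $E_u$ contains two parallel lines of direction $d_\eps$ for some
$\eps$. Each of $\pm\Phi$ has two points in each of the layers $\pm1$, and in
one of these layers they differ by a multiple of $d_{-\eps}$.

Consider a pencil through $v$ whose deficit is at most $1$. By
Lemma~\ref{lem:two}(a) all its full nodes have axis $1$. Let $u$, $u'$ be
positive representatives of two of its full nodes other than that of $v$. By
Lemma~\ref{lem:two}(b) we have $u-u'\not\equiv\pm v\pmod L$. The
representatives of the three other nodes lie in only two cosets of
$L+\langle v\rangle$, so these nodes cannot all be full. Hence the deficit is
exactly $1$. We can choose $u,u'$ with $u+u'=\pm v$, and then $\mu(u-u')=8$.
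Let $E_u$ and $E_{u'}$ lie in the layers $a$ and $a'$.

Suppose $u+u'=v$. By Lemma~\ref{lem:two}(b), $G_{u'}$ misses layer $-a$ and
$G_u$ misses layer $-a'$. So $a\ne-a'$, and neither node has type III. We
have $u+v=-(u'+v)=u'-u$. By~\eqref{eq:rel} the set $G_{u+v}$ misses both
$E_u+\Phi$ and $-(E_{u'}+\Phi)$. Now~\eqref{eq:EPhi} gives $\mu(u+v)\le6$, a
contradiction.

Thus $u+u'=-v$, and $G_{u'}=-G_{u+v}$ misses $-(E_u+\Phi)$. Suppose that $u$
is not of type III. Then by~\eqref{eq:EPhi} the set $G_{u'}$ misses a layer,
so $u'$ is not of type III either. Put $w=u-v=u'-u$. The set $E_w$ misses
$E_u-E_v$, which is layer $a$. It also misses $E_u-\Phi$, because $E_u-E_w$
is disjoint from $G_v\supseteq\Phi$. Hence $|E_w|\le3$. Since $-w=u'-v$, the
same argument gives $|E_{-w}|\le3$. This contradicts $\mu(w)=8$.

So $u$ and, by symmetry, $u'$ have type III. Choose $u$ normal and
$u'=-u-v$. By~\eqref{eq:CPhi} the translate $G_{u'}$ of $C\cup\Phi$ lies in
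the union of layer $0$ and $\Phi$. The translated cross must then lie in
layer $0$, and the translate of $\Phi$ must equal $\Phi$. Thus $u'$ is normal
as well.

We have shown that each of the $\ell$ pencils through $v$ has deficit at
least $1$. By~\eqref{eq:def} each has deficit exactly $1$. So there are
$1+2\ell=3^{r-1}$ full nodes, all of type III and axis $1$. Each has a unique
normal representative; let $\mathcal U$ be the set of these. Our argument
applies to every $v\in\mathcal U$ and shows that $-u-v\in\mathcal U$ for all
$u,v\in\mathcal U$. Hence $\mathcal U=v+N$ for a subspace $N$ of dimension
$r-1$. Distinct elements of $\mathcal U$ represent distinct nodes, so
$V=L\oplus\langle v\rangle\oplus N$.

The part of $A$ outside $L+N$ is $(C+v+N)\cup(-\Phi-v+N)$. The part inside
misses $(C-C)+N$ and $(C-\Phi)+N$, so by~\eqref{eq:CPhi} it lies in $\Phi+N$.
Since $|A|\ge13|N|$, it equals $\Phi+N$.
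\end{proof}

\section{Proof of the main result}\label{sec:main}

We first show by induction on $\dim V$ that every sum-free set
$A\subseteq V$ of density at least $\frac{13}{81}$ has a witness or is
special. Let $A$ be a counterexample of minimal dimension. By
Proposition~\ref{prop:free} it contains a frame. By
Proposition~\ref{prop:III} no frame in $A$ has a node of type III, so no
subspace meets $A$ in a special set. Consequently,
\begin{equation}\label{eq:ind}
\text{if $A$ has density at least $\tfrac{13}{81}$ in a linear hyperplane
$J$, then $A\cap J$ has a witness.}
\end{equation}

The induction hypothesis enters through the following lemma. It shows that
every periodic part of $A$ has several witnesses.

\begin{lem}\label{lem:slice}
Let $\vn\ne D\subseteq A$ and $D+d=D$ for some $d\ne0$. Then $D$ has three
pairwise non-proportional witnesses, none of which vanishes identically on
$A\setminus D$.
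\end{lem}

\begin{proof}
Note that $\pm d\notin A$ and that every witness for $D$ vanishes at $d$. We
claim that for any two forms $\phi_1,\phi_2$ vanishing at $d$ there are points
$a_i\in A\cap\ker\phi_i$ and a witness for $D\cup\{a_1,a_2\}$.

This suffices. For $\phi_1=\phi_2=0$ the claim gives a witness for $D$. If
$\phi_1,\phi_2$ are witnesses for $D$, then $a_1,a_2\notin D$. So the new
witness is proportional to neither of them and does not vanish identically on
$A\setminus D$. Three applications of this kind prove the lemma.

To prove the claim we find a subspace $\Lambda\not\ni d$ that meets both sets
$A\cap\ker\phi_i$ and satisfies
\begin{equation}\label{eq:Lambda}
|A\cap\Lambda^+|\le3|A\cap\Lambda|,\qquad\text{where }
\Lambda^+=\Lambda+\langle d\rangle.
\end{equation}
As $A$ has no witness, we can pick $b_i\in A\cap\ker\phi_i$. Let
$T=\langle b_1,b_2,d\rangle$. If $\dim T=2$, then $\phi_2(b_1)=0$ and
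$\Lambda=\langle b_1\rangle$ works. If $\dim T=3$ and $|A\cap T|\le6$, then
$\Lambda=\langle b_1,b_2\rangle$ works.

Otherwise Theorem~\ref{thm:lev} shows that $A\cap T$ consists of at least
seven points of a plane $\Pi$. Each $\phi_i$ vanishes on a line
$\lambda_i\subseteq\Pi$. Choose one of the four directions in $\Pi$ that is
parallel to none of $\lambda_1$, $\lambda_2$, $d$. One of the three lines of
$\Pi$ in this direction, say $\lambda$, is contained in $A$. It meets
$\lambda_1$ and $\lambda_2$, and its span $\lambda\cup(-\lambda)\cup[\lambda]$
does not contain $d$. This span is the desired $\Lambda$.

Now choose uniformly at random a linear hyperplane $J\supseteq\Lambda$ with
$d\notin J$. Each vector outside $\Lambda^+$ lies in $J$ with probability
$\frac13$. By~\eqref{eq:Lambda} the expected size of $A\cap J$ is
\[
|A\cap\Lambda|+\tfrac13|A\setminus\Lambda^+|\ge\tfrac13|A|.
\]
So by~\eqref{eq:ind} there is such a $J$ for which $A\cap J$ has a witness.
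Extend it to $V$ by giving it the value $0$ at $d$. The extension vanishes
nowhere on $A\cap\Lambda$ and nowhere on $D=(D\cap J)+\langle d\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We continue with the minimal counterexample $A$, fix a frame, and use the
notation of \S\ref{sec:quad}.

\smallskip\noindent
\emph{Step 1: a large periodic part.}
By~\eqref{eq:def} there is a full node. Fix one, of type II if possible. By
the symmetries of $\Phi$ we may assume that it has axis $1$ and type I or
$\mathrm{II}_1$. Call a node \emph{good} if it is full, of axis $1$, and of
type I or $\mathrm{II}_1$. Call all other nodes \emph{bad}.

By Lemma~\ref{lem:two}(a) and~(c), a pencil through the fixed node that
contains a full bad node has deficit at least $3$. So in every pencil through
the fixed node the number of bad nodes is at most the deficit.
By~\eqref{eq:def} there are at most $\ell$ bad nodes, and hence at least
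$3^{r-1}$ good ones. A proper subspace of $V/L$ contains at most
$\ell<3^{r-1}$ nodes, so the good nodes span $V/L$.

Let $D$ be the union of the sets $(u+E_u)\cup-(u+F_u)$ over all good nodes.
Then $D\subseteq A$ and $D+d_1=D$. Let $\phi_1,\phi_2,\phi_3$ be the
witnesses provided by Lemma~\ref{lem:slice}.

\smallskip\noindent
\emph{Step 2: the three witnesses.}
Let $\phi$ be one of them, and write $t=t_1$ and $s=t_2+t_3$. Since
$\phi(d_1)=0$, the restriction $\phi|_L$ is a linear combination of $s$ and
$t$. It is not zero. For otherwise the good nodes would be exactly the
$3^{r-1}$ nodes outside $\ker\phi$, and $\phi$ would vanish on
$A\setminus D$. After changing signs we thus have
$\phi|_L\in\{t,s,s+t,s-t\}$.

Let $u$ be a normal representative of a good node. Then $\phi$ vanishes
nowhere on $u+G_u$, which has the following consequences.
\begin{itemize}
\item If $u$ has type I, then $\phi|_L=t$ and $\phi(u)\ne0$.
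\item If $u$ has type $\mathrm{II}_1$, then either $\phi|_L=t$ and
$\phi(u)=1$, or $\phi|_L=s\pm t$ and $\phi(u)=0$.
\end{itemize}

Suppose that all good nodes have type $\mathrm{II}_1$. As they span $V/L$,
each $\phi_i$ is determined by its restriction to $L$. So one of the three
restrictions is $t$. The corresponding witness equals $1$ on all of $D$ and
at two points of $\Phi$. These are at least $9\cdot3^{r-1}+2>\frac19|V|$
points, and Lemma~\ref{lem:basic}(a) gives a witness for $A$, a
contradiction.

So some good node has type I, and $\phi_i|_L=t$ for all $i$. If the $\phi_i$
were linearly dependent, then $\phi_1+\phi_2+\phi_3=0$. The nonzero values
$\phi_i(u)$ would then coincide for every normal good $u$. So
$\phi_1-\phi_2$ would vanish on $L$ and on all good nodes, which is
impossible. Hence $\pi=(\phi_1,\phi_2,\phi_3)$ maps $V$ onto $\FF_3^3$, and
$\pi(z)=t(z)\one$ for $z\in L$, where $\one=(1,1,1)$.

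\smallskip\noindent
\emph{Step 3: a dense hyperplane.}
Put $m=3^{r-2}$, so that the cells of $\pi$ have $9m$ points and
$\ell<\frac32m$. Let
\[
a_1=(-1,1,1),\quad a_2=(1,-1,1),\quad a_3=(1,1,-1),\quad a_4=a_1-a_2.
\]
Say that the node of $u$ is in \emph{class} $i$ if
$\pi(u)\in\pm a_i+\langle\one\rangle$. The four classes are disjoint and have
$m$ nodes each. For a normal good $u$ we have $\pi(u)\in\{\pm1\}^3$, and
$\pi(u)=\one$ in type $\mathrm{II}_1$. Therefore class $4$ consists of bad
nodes. A good node in class $i\le3$ has type I, and its nine points lie in
one of the cells $\pm a_i$.

Fewer than $\frac12m$ nodes in the classes $1,2,3$ are bad. So the weights
$g_i\le1$ of $D$ in the pairs of cells $\pm a_i$ satisfy
$g_1+g_2+g_3>\frac52$. In particular, at most one $g_i$ is at most $\frac23$.
Let $c_i\in\{\pm a_i\}$ be the cell in which $D$ has the larger weight, and
call this weight $h_i$. Then $h_i\ge\frac12g_i$, and
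Lemma~\ref{lem:basic}(b) gives $h_i=g_i$ whenever $g_i>\frac23$. Hence
\[
h_1+h_2+h_3>\tfrac52-\tfrac13=\tfrac{13}6.
\]
It follows that $h_i+h_j>1$ for $i\ne j$. So $A$ misses the cells
$\pm(c_i-c_j)$ and $c_i+c_j$.

The nodes of class $4$ make up the six cells $\pm(a_i-a_j)$ with
$1\le i<j\le3$. By~\eqref{eq:def} these cells contain at least $9m-\ell$
points of $A$, which is a weight above $\frac56$. Each of the six cells has
the form $\pm(c_i-c_j)$ or $\pm(c_i+c_j)$. So all this weight lies in cells
$-c_i-c_j$, and these belong to the affine plane through $c_1,c_2,c_3$. The
preimage of that plane is a hyperplane in which $A$ has total weight above
$\frac{13}6+\frac56=3$. It thus contains more than $\frac19|V|$ points of
$A$, and Lemma~\ref{lem:basic}(a) gives the final contradiction.

We have proved that every sum-free set of density at least $\frac{13}{81}$
has a witness or is special. By Lemma~\ref{lem:Xi} the set $\Xi$ is therefore
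special. Thus $\Xi$ and $\Xi_0$ are isomorphic, and the special sets are
exactly the exceptional ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Exceptional sets are maximal, since by part~(a) any larger sum-free set would
have a witness. Every other maximal sum-free set $A$ has a witness, so
$A=B\cup(-Y)$ for a saturated pair in a hyperplane $H\not\ni0$. If $B$ and
$Y$ were both hyperplanes of $H$, they would be parallel. In suitable
coordinates $A$ would then consist of the cells $(1,1)$ and $(-1,1)$, and the
cell $(0,1)$ could be added.

Conversely, let $(B,Y)$ be saturated in $H=\{\phi=1\}$, and suppose that a
vector $x$ can be added to $A=B\cup(-Y)$. We show that $B$ and $Y$ are
hyperplanes of $H$. Saturation forces $\phi(x)=0$. By part~(a) the set
$A\cup\{x\}$ has a witness $\phi'$, and we may assume $\phi'(x)=1$.

With respect to $(\phi,\phi')$ the set $A$ lies in the four cells
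$\pm(1,1)$, $\pm(1,-1)$, and its total weight exceeds $\frac43$. A solution of
$a+b=c$ within these cells involves two opposite cells. So, by saturation,
\begin{equation}\label{eq:fill}
\text{if $A$ misses one of the four cells, then it contains the opposite
one.}
\end{equation}
One opposite pair has weight above $\frac23$. By Lemma~\ref{lem:basic}(b)
and~\eqref{eq:fill}, $A$ contains a whole cell $c$ of this pair and misses
$-c$. Replacing $\phi$ by $-\phi$ if necessary, we have $c=(1,\pm1)$.

If $c=(1,-1)$, then $A$ misses the cells $\pm(c-(0,1))=\pm(1,1)$, and its
total weight is only $1$. So $c=(1,1)$, and $A$ misses the cell
$c+(0,1)=(1,-1)$. By~\eqref{eq:fill}, $A$ is the union of the cells $(1,1)$
and $(-1,1)$, as required.
\end{proof}

\section{Concluding remarks}

The densities in Theorems~\ref{thm:main} and~\ref{thm:ninth} are optimal, but
we have not determined the optimal codimension in
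Theorem~\ref{thm:ninth}. The exceptional sets show that it is at least $2$.
In view of the binary case it is natural to ask whether every sum-free set of
density at least $\frac19$ avoids a subspace of codimension $2$. Our method
does not reach this.

One may also ask how far below $\frac{13}{81}$ the subsets of exceptional
sets remain the only sum-free sets without a witness. Start from
$\{e_1,e_2,e_3,e_1+e_2+e_3\}\times\FF_3^{n-3}$ with $n\ge4$. For each
$\{i,j,k\}=\{1,2,3\}$ replace the point $(e_i,0)$ by $(e_i-e_j-e_k,0)$. One
checks that the result is a maximal sum-free set of density $\frac4{27}$ that
has no witness. We do not know whether any maximal sum-free set without a
witness has density strictly between $\frac4{27}$ and $\frac{13}{81}$.

\begin{thebibliography}{99}

\bibitem{DT} A.~A. Davydov and L.~M. Tombak, \emph{Quasi-perfect linear
binary codes with distance $4$ and complete caps in projective geometry},
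Problemy Peredachi Informatsii \textbf{25} (1989), no.~4, 11--23.

\bibitem{GN} J.~Geelen and P.~Nelson, \emph{The critical number of dense
triangle-free binary matroids}, arXiv:1406.2588.

\bibitem{K} M.~Kneser, \emph{Absch\"atzung der asymptotischen Dichte von
Summenmengen}, Math. Z. \textbf{58} (1953), 459--484.

\bibitem{L05} V.~F. Lev, \emph{Large sum-free sets in ternary spaces},
J. Combin. Theory Ser. A \textbf{111} (2005), 337--346.

\bibitem{L23} V.~F. Lev, \emph{Sum-free sets in $\mathbb Z_5^n$},
arXiv:2301.06750.

\bibitem{LWYZ} H.~Liu, Z.~Wu, N.~Yang, and S.~Zhang, \emph{Chromatic
thresholds for linear equations and recurrence}, arXiv:2603.05490.

\bibitem{R} Chr.~Reiher, \emph{On Lev's periodicity conjecture},
arXiv:2408.15174.

\bibitem{RZ1} Chr.~Reiher and S.~Zotova, \emph{Large sum-free sets in finite
vector spaces I}, arXiv:2408.11232.

\bibitem{RZ2} Chr.~Reiher and S.~Zotova, \emph{Large sum-free sets in finite
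vector spaces II}, arXiv:2604.02894.

\bibitem{T} J.~Tidor, \emph{Dense binary $PG(t-1,2)$-free matroids have
critical number $t-1$ or $t$}, arXiv:1508.07278.

\end{thebibliography}
\end{document}
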